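\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Flow Time and CW Structures]
{Flow Time and the CW Structure of a Morse Function on a Hilbert
Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qin's theorem that the compactified
descending manifolds of a Morse function are closed disks, that they
form a CW complex, and that this complex expands to the sublevel set
when the function is proper. All three statements follow from one
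formula for the time taken by a nearly broken flow line.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}

Thom \cite{thom} observed that a gradient flow cuts a manifold into
open cells, the descending manifolds $\D(p)$. To obtain a CW complex
one also needs characteristic maps. There is a natural candidate.
Let $\overline{\D(p)}$ be the space of possibly broken flow lines
from $p$ to an arbitrary point, and send each of them to its
endpoint. The difficulty is to prove that $\overline{\D(p)}$ is a
closed disk.

Qin \cite[thm.\ 3.7 and 3.8]{qin} proved this on complete Hilbert
manifolds, assuming Condition (C), finite indices, transversality, a
locally trivial metric and a lower bound for the function. For a
proper function he showed further that the resulting complex expands
to the sublevel set by elementary expansions. We take this CW
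structure theorem to be the main theorem of \cite{qin}, and we prove
it here under the same hypotheses (Theorem \ref{CW}).

The idea is as follows. Let $T$ be the time elapsed since a flow line
left a small sphere around $p$. The set $\{T\le R\}$ is a closed disk
for every $R$, because it is the image of a small disk under the
flow. Near a flow line with $k$ breaks, there are corner coordinates
$s_1,\dots,s_k\ge 0$ on $\overline{\D(p)}$ in which
\begin{equation}\label{idea}
 T=-\log s_1-\dots-\log s_k+(\text{a smooth function}).
\end{equation}
So, close to the boundary, $T$ decreases along \emph{every} strictly
inward vector field. Hence $\{T\ge R\}$ is a collar for large $R$,
and $\overline{\D(p)}$ is a disk with a collar attached. If the flow
lines start on a compact level set instead of at $p$, the same
argument shows that the sublevel set is a mapping cylinder. This
gives the elementary expansions.

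We compare this with earlier work. In finite dimensions, the
existence of characteristic maps is due to Kalmbach \cite{kalmbach}.
Other constructions use conic singularities and compatible tubes
(Laudenbach \cite{laudenbach1,laudenbach2}), stratification theory
(King \cite{king}), or invariant foliations (Abbondandolo and Majer
\cite{am}, who also survey the history). Besides \cite{qin}, proofs
that $\overline{\D(p)}$ itself is a disk were given, in finite
dimensions, by Barraud and Cornea \cite{bc} and by Audin and Damian
\cite[sec.\ 4.9]{ad}. The former use gluing and topological
transversality. The latter follow the homeomorphism type across each
critical level. The papers \cite{am,bc,qin2} allow metrics that are
not locally trivial, which we do not consider.

The argument closest to ours is \cite[sec.\ 7.1]{qin}. It uses the
Morse function where we use $T$. That function has critical points
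on the boundary of $\overline{\D(p)}$, so the argument needs a normal
form there, a perturbation of the gradient adapted to it, and a
global study of the perturbed flow. None of these is needed below,
and no homeomorphism has to be built at a critical level. The
elementary expansions are obtained in \cite[sec.\ 7.2]{qin} by
doubling the sublevel set and constructing an equivariant Morse
function and an equivariant transversal flow on the double. Here they
come from a second use of the same collar lemma.

The local ingredients are known. The corner structure goes back to
Latour \cite{latour} and to Burghelea and Haller \cite{bh}. The chart
(\ref{chart}) appears, for a single break, in \cite[sec.\ 6.3]{qin}.
Cibotaru \cite{cibotaru} builds such spaces one level at a time, and
Wehrheim \cite{wehrheim} uses exponentials of transition times as
corner coordinates. What we have not seen elsewhere is the use of the
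total time to recognize the disk and the cellular mapping cylinder.

No result of these papers is assumed. In particular, we prove the
compactness and the corner structure. Apart from elementary facts, we
use only Theorem \ref{palais} of Palais and, for the expansions,
smooth triangulations and parametric transversality. With a few more
lines we also recover \cite[thm.\ 3.3, 3.4, 3.6(2) and 3.9]{qin}. The
other results of \cite{qin} are not needed and are not treated.

Section \ref{sec_prelim} fixes the notation and Section
\ref{sec_results} states the results. The proof of the main theorem
consists of Proposition \ref{compact}, Lemma \ref{time}, Lemma
\ref{collar} and Subsection \ref{sub_CW}.

%--------------------------------------------------------------------
\section{Preliminaries}\label{sec_prelim}

\subsection{Assumptions}
Let $M$ be a Hilbert manifold with a complete Riemannian metric, $f$
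a Morse function on $M$, and $\phi_t$ the flow of $-\nabla f$. Put
$M^a=\{f\le a\}$. For a critical point $r$, the descending manifold
$\D(r)$ and the ascending manifold $\A(r)$ consist of the points that
tend to $r$ as $t\to-\infty$ and $t\to+\infty$ respectively. As in
\cite{qin}, we assume the following throughout.
\begin{itemize}
\item \emph{CF pair.} All indices are finite, and Condition (C)
holds: the closure of any set on which $f$ is bounded and
$\inf\|\nabla f\|=0$ contains a critical point.
\item \emph{Transversality.} Every $\D(p)$ is transversal to every
$\A(q)$.
\item \emph{Local triviality.} Each critical point $r$ has a chart
$U_r=\{(u,w)\in V_-\times V_+ : |u|<\delta,\ |w|<\delta\}$, where
$\dim V_-=\ind(r)$ and $\delta=\delta(r)>0$, in which
\[
 f=f(r)-\tfrac12|u|^2+\tfrac12|w|^2,\qquad
 \phi_t(u,w)=(e^tu,e^{-t}w).
\]
\end{itemize}

\begin{theorem}[Palais \cite{palais}]\label{palais}
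Each set $f^{-1}([a,b])$ contains finitely many critical points. If
$f$ is bounded on the forward (or backward) half of a maximal flow
line, then that half is defined for infinite time and converges to a
critical point.
\end{theorem}

We take the charts of critical points on the same level to be
disjoint. A flow line can enter $U_r$ only above the level $f(r)$ and
can leave it only below that level. So it meets $U_r$ in at most one
interval of time. It follows that $\D(r)\cap U_r=\{w=0\}$ and
$\A(r)\cap U_r=\{u=0\}$, and hence that $\D(r)$ and $\A(r)$ are
embedded submanifolds.

The points whose flow line crosses a given regular level form an open
set. By the Implicit Function Theorem, the crossing time and the
crossing point are smooth on this set. We call the latter a
\emph{flow map}.

For $p\ne r$, let $\M(p,r)$ be the manifold of unparametrized flow
lines from $p$ to $r$. It is identified with
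$\D(p)\cap\A(r)\cap f^{-1}(b)$ for any regular value
$b\in(f(r),f(p))$. Its dimension is $\ind(p)-\ind(r)-1$, so it is
empty unless $\ind(r)<\ind(p)$.

\subsection{Paths and Their Time}
A \emph{source} $\sigma$ is either a critical point $p$ or a compact
regular level set $\Sigma$. In the second case we put
\[
 \D(\Sigma)=\{\phi_t(x):x\in\Sigma,\ t\ge0\},\qquad
 \M(\Sigma,r)=\Sigma\cap\A(r).
\]
Being compact, $\Sigma$ is finite dimensional. The set
$\D(\Sigma)-\Sigma$ is open in $M$, so it is transversal to every
$\A(r)$. For either kind of source, define
\[
 \overline{\D(\sigma)}=\bigsqcup_I\D_I,\qquad
 \D_I=\M(\sigma,r_1)\times\M(r_1,r_2)\times\dots\times
 \M(r_{k-1},r_k)\times\D(r_k).
\]
Here $I=(r_1,\dots,r_k)$ runs over the sequences of critical points
with $f(\sigma)>f(r_1)>\dots>f(r_k)$, and $\D_\emptyset=\D(\sigma)$.

We call $\Gamma\in\D_I$ a \emph{path} with \emph{breaks}
$r_1,\dots,r_k$. It runs along flow lines from $\sigma$, through its
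breaks, to its last coordinate $\ev(\Gamma)\in M$. Its \emph{height}
is $h(\Gamma)=f(\ev\Gamma)$. For a regular value
$b\in[h(\Gamma),f(\sigma)]$, let $\Gamma(b)$ be the point where it
meets $f^{-1}(b)$. Let $B=\overline{\D(\sigma)}-\D(\sigma)$ be the
set of broken paths.

\begin{definition}
Let $S=\Sigma$ if $\sigma=\Sigma$, and let
$S=\{(u,0):|u|=\delta/2\}\subset U_p$ if $\sigma=p$. The \emph{time}
$T:\overline{\D(\sigma)}\to[-\infty,+\infty]$ is given by
$T(\phi_t(x))=t$ for $x\in S$, by $T=+\infty$ on $B$, and by
$T(p)=-\infty$ if $\sigma=p$.
\end{definition}

\subsection{Topology and Smooth Maps}
Let $c_0=f(\sigma)$, and let $c_1>c_2>\cdots$ be the critical values
below $c_0$. If the list ends at $c_l$, put $c_{l+1}=-\infty$. Choose
$a_j\in(c_j,c_{j-1})$. The sets
\[
 N_0=\{h>c_1\},\qquad N_j=\{c_{j+1}<h<a_j\}\quad(j\ge1)
\]
cover $\overline{\D(\sigma)}$, and only consecutive ones meet. The
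map
\[
 E_j:N_j\to M^{j+1},\qquad
 E_j(\Gamma)=(\Gamma(a_1),\dots,\Gamma(a_j),\ev\Gamma)
\]
into the $(j+1)$-fold product is injective, since it records a point
on each flow line in $\Gamma$. We use it to regard $N_j$ as a subset
of this product. As usual, a map defined on a subset of a manifold is
called smooth if it has smooth local extensions.

On $N_{j-1}\cap N_j=\{c_j<h<a_j\}$, the extra coordinate
$\Gamma(a_j)$ is obtained from $\ev\Gamma$ by a flow map. So the
$E_j$ define a single topology on $\overline{\D(\sigma)}$, in which
the $N_j$ are open, and a single notion of smooth map. Flow maps also
show that the choice of the $a_j$ does not matter. This is the
structure used in \cite{qin} (see lem.\ 5.4 there).

The maps $\ev$ and $h$ are smooth. The topology is Hausdorff, because
two paths of equal height lie in a common $N_j$. Each $\D_I$ inherits
its product topology and smooth structure. Indeed, every coordinate
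of $E_j$ depends smoothly on one factor of $\D_I$, and every factor
can be read off from one coordinate.

\subsection{Crossing a Critical Level}
From now on we take $a_j$ so close to $c_j$ that
$\A(r)\cap f^{-1}(a_j)\subset U_r$ for all critical points $r$ with
$f(r)=c_j$. Put $Y_j=\{h=a_j\}\subset N_{j-1}$.

A path in $N_j$ is determined by its part $y\in Y_j$ down to the
level $a_j$ and by its endpoint $x$. By the form of $E_j$, this
identifies $N_j$ diffeomorphically with the set of
$(y,x)\in Y_j\times M$ such that $c_{j+1}<f(x)<a_j$ and one of the
following holds.
\begin{enumerate}
\item[(I)] $x=\phi_t(\ev y)$ for some $t>0$. Then $(y,x)$ has the
same breaks as $y$, and $T(y,x)=T(y)+t$.
\item[(II)] $\ev y\in\A(r)$ and $x\in\D(r)$ for a critical point $r$
with $f(r)=c_j$. Then $(y,x)$ has the breaks of $y$ and the further
break $r$.
\end{enumerate}

Suppose $f(r)=c_j$, both $\ev y=(u,w)$ and $x=(v,\eta)$ lie in $U_r$,
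and $c_{j+1}<f(x)<a_j$. Then $w\ne0$, because $a_j>c_j$. Since flow
lines do not return to $U_r$,
\begin{equation}\label{model}
 (y,x)\in N_j\iff u=sv\ \text{ and }\ \eta=sw\ \text{ for some }
 s\ge0 .
\end{equation}
Here $s=e^{-t}$ for type (I) and $s=0$ for type (II).

%--------------------------------------------------------------------
\section{Main Results}\label{sec_results}

\subsection{Manifold Structures and Orientation}
The $k$-stratum of a manifold with corners is the set of points at
which it looks like $[0,\infty)^k\times\R^m$ at the origin. It is a
\emph{manifold with faces} if each such point lies in the closures of
$k$ different components of the $1$-stratum. For $q\ne p$, let
$\overline{\M(p,q)}=\ev^{-1}(q)\subset\overline{\D(p)}$. This is the
space of possibly broken flow lines from $p$ to $q$.

\begin{theorem}[Smooth Structures]\label{smooth}
(1). $\overline{\D(p)}$ is a manifold with faces. Its $k$-stratum
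consists of the paths with $k$ breaks. It is compact if $f$ is
bounded below.

(2). $\overline{\M(p,q)}$ is a compact manifold with faces. Its
$k$-stratum consists of the paths with $k$ breaks other than $q$.

(3). Concatenation gives smooth embeddings
$\overline{\M(p,r)}\times\overline{\D(r)}\to\overline{\D(p)}$ and
$\overline{\M(p,r)}\times\overline{\M(r,q)}\to\overline{\M(p,q)}$.
\end{theorem}

Orient every $\D(r)$. This orients the normal bundle of $\A(r)$.
Following \cite{qin}, orient $\M(p,r)$ so that $-\nabla f$, a
positive base of $\M(p,r)$ and a positive normal base of $\A(r)$
form, in this order, a positive base of $\D(p)$. Boundaries are
oriented with the outward normal first.

\begin{theorem}[Orientation Formula]\label{orientation}
On $\M(p,r)\times\D(r)\subset\partial\overline{\D(p)}$, the boundary
orientation equals the product orientation.
\end{theorem}

\subsection{CW Structure}
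The following is the main theorem.

\begin{theorem}[CW Structure]\label{CW}
Suppose $f$ is bounded below. Let $a$ be a regular value, and let
$K^a=\bigsqcup_{f(p)\le a}\D(p)\subset M$.

(1). For each critical point $p$, the pair
$(\overline{\D(p)},\overline{\D(p)}-\D(p))$ is homeomorphic to
$(D^n,S^{n-1})$, where $n=\ind(p)$.

(2). $K^a$ is a finite CW complex. Its open cells are the $\D(p)$,
and its characteristic maps are $\ev:\overline{\D(p)}\to K^a$.

(3). If $f$ is proper, then $M^a$ is the mapping cylinder of a map
$f^{-1}(a)\to K^a$ which is cellular for some smooth triangulation of
$f^{-1}(a)$. With the resulting CW decomposition, $M^a$ is obtained
from $K^a$ by finitely many elementary expansions. In particular,
$K^a\hookrightarrow M^a$ is a simple homotopy equivalence.
\end{theorem}

\begin{theorem}[Boundary Operator]\label{boundary}
In the cellular chain complex of $K^a$,
\[
 \partial[\D(p)]=\sum_{\ind(q)=\ind(p)-1}\#\M(p,q)\,[\D(q)],
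\]
where $\#$ counts points with their signs.
\end{theorem}

%--------------------------------------------------------------------
\section{Compactness}

\begin{proposition}\label{compact}
For every $b\in\R$, the set $\{h\ge b\}\subset\overline{\D(\sigma)}$
is compact. In particular, $\overline{\D(\sigma)}$ is compact if $f$
is bounded below.
\end{proposition}

\begin{proof}
We shall use the following observation.

\smallskip
$(*)$ \emph{Suppose $z_n\to z$ in $M$ and $f(\phi_\tau(z))<b$ for
some $\tau\ge0$. If $x_n=\phi_{t_n}(z_n)$ with $t_n\ge0$ and
$f(x_n)\ge b$, then a subsequence of $x_n$ converges to $\phi_t(z)$
for some $t\ge0$.}
\smallskip

Indeed, $t_n<\tau$ for large $n$. By Theorem \ref{palais}, such a
$\tau$ exists unless the flow line of $z$ converges to a critical
point with value at least $b$.

We prove the proposition for $b>c_{j+1}$ by induction on $j$. Each
$N_j$ is metrizable, so we may argue with sequences. If $j=0$, then
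$\{h\ge b\}\subset\D(\sigma)$. The set $\{T\le0\}$ is compact, being
$\Sigma$ or a finite dimensional closed disk. A sequence in
$\{h\ge b\}$ outside this set is handled by $(*)$, with $z_n$ in the
compact set $S$.

Let $j\ge1$. We may assume $b<c_j$. Fix $b'\in(c_j,a_j)$. By
induction $\{h\ge b'\}$ is compact, and so is its closed subset
$Y_j$. It remains to consider a sequence $(y_n,x_n)\in N_j$ with
$b\le f(x_n)\le b'$ and $y_n\to y\in Y_j$.

Case (1): the flow line of $\ev y$ does not converge to a critical
point on the level $c_j$. Then it passes below $b$, and so does the
flow line of $\ev y_n$ for large $n$. Thus $(y_n,x_n)$ has type (I),
and $(*)$ gives a subsequence with a limit of type (I).

Case (2): $\ev y=(0,w)\in U_r$ with $f(r)=c_j$. For large $n$ we have
$\ev y_n=(u_n,w_n)\in U_r$ and $|u_n|<\delta/2$. Follow the path
$(y_n,x_n)$ from this point until it ends or reaches $|u|=\delta/2$.
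It stays in $U_r$ meanwhile, so the point reached is
\[
 z_n=(v_n,s_nw_n),\qquad\text{where }u_n=s_nv_n,\quad
 |v_n|\le\delta/2,\quad 0\le s_n\le1 .
\]
Since $\dim V_-<\infty$, we may assume $v_n\to v$ and $s_n\to s$.
Then $sv=0$ and $z_n\to z=(v,sw)$. If $x_n=z_n$ for infinitely many
$n$, then $(y,z)$ is the limit of a subsequence, and it lies in $N_j$
by (\ref{model}). Otherwise $|v|=\delta/2$, so $s=0$ and
$z\in\D(r)-\{r\}$. Now $(*)$ gives a subsequence with a limit of type
(II).
\end{proof}

%--------------------------------------------------------------------
\section{Manifold Structure}

\subsection{The Time Formula}
The next lemma gives the corner charts together with (\ref{idea}).

\begin{lemma}\label{time}
Let $\Gamma_0\in\overline{\D(\sigma)}$ have breaks $r_1,\dots,r_k$,
where $k\ge0$, and suppose $h(\Gamma_0)<f(\sigma)$. Then there is a
diffeomorphism $(s_1,\dots,s_k,z)$ from a neighborhood of $\Gamma_0$
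onto an open subset of some $[0,\infty)^k\times\R^m$ such that, in
this neighborhood,
\begin{enumerate}
\item[(a)] the breaks of a path are exactly those $r_i$ for which
$s_i=0$;
\item[(b)] $T=\theta-\sum_{i=1}^k\log s_i$ for a smooth real function
$\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear on $N_0$, which is an open subset of $\D(\sigma)$.
Assume it holds on $N_{j-1}$, and let $\Gamma_0=(y_0,x_0)\in N_j$.

\emph{Coordinates on $Y_j$.} Take a chart of $N_{j-1}$ at $y_0$ as in
the lemma. By (a), the set where all $s_i$ vanish is open in the
$\D_I$ containing $y_0$. There $\ev$ is the projection onto the last
factor $\D$ of $\D_I$, so it is a submersion to $\D$. Since
$\nabla f$ is tangent to $\D$, the function $f|_{\D}$ is a submersion
at $\ev y_0$.

If $\Gamma_0$ has type (II), then $\ev y_0=(0,w_0)\in U_r$, and even
$(f,u)|_{\D}$ is a submersion at this point. For $du$ maps the
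tangent space of $\D$ onto $V_-$ by transversality, while $\nabla f$
is annihilated there by $du$ and not by $df$.

By the Inverse Function Theorem, we can therefore change $z$, keeping
the $s_i$, so that $h$ is one of its components, and so that for type
(II) the components of $u\circ\ev$ are among the others. Setting
$h=a_j$ gives a chart of $Y_j$ at $y_0$ which satisfies (a) and (b).

\emph{Type (I).} Every $x$ near $x_0$ flows back to the level $a_j$,
in a time $t$ which is smooth in $x$. So all paths near $\Gamma_0$
have type (I), and $(y,t)\mapsto(y,\phi_t(\ev y))$ is a
diffeomorphism onto a neighborhood of $\Gamma_0$. The breaks are
those of $y$, and $T=T(y)+t$. This gives (a) and (b).

\emph{Type (II).} Write the chart of $Y_j$ as $y=y(\xi,u)$, where
$\ev y=(u,w(y))$ and $\xi=(s_1,\dots,s_{k-1},z')$ denotes the other
coordinates. Choose $\tau\ge0$ and $(v_0,0)\in U_r$ with
$x_0=\phi_\tau(v_0,0)$. A pair $(y,x)$ near $(y_0,x_0)$ lies in $N_j$
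if and only if $(y,\phi_{-\tau}(x))$ does. So, by (\ref{model}), the
paths near $\Gamma_0$ are parametrized by
\begin{equation}\label{chart}
 (\xi,s,v)\longmapsto\bigl(y,\ \phi_\tau(v,\,s\,w(y))\bigr),\qquad
 y=y(\xi,sv),
\end{equation}
where $s\ge0$ and $(\xi,s,v)$ is near $(\xi(y_0),0,v_0)$. This map is
smooth. So is its inverse, which is given by
\[
 \xi=\xi(y),\qquad (v,\eta)=\phi_{-\tau}(x),\qquad
 s=\langle\eta,w(y)\rangle/|w(y)|^2 .
\]
The path (\ref{chart}) has the breaks of $y$, and it has the further
break $r$ exactly when $s=0$. Its time is $T(y)-\log s+\tau$. So (a)
and (b) hold with $s_k=s$ and $z=(z',v)$.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
(1). Near $p$ we use a chart of $\D(p)$, and elsewhere the charts of
Lemma \ref{time}. They are compatible because they are
diffeomorphisms. Property (a) identifies the strata. It also shows
that the break is locally constant on the $1$-stratum, so the $k$
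walls $\{s_i=0\}$ of a chart belong to $k$ different faces.
Compactness is Proposition \ref{compact}.

(2). A path ending at $q$ has $q$ as its last break. In the chart
(\ref{chart}), with $r=q$ and $\tau=0$, the set $\ev^{-1}(q)$ is
$\{s=0,\ v=0\}$. So $\xi$ is a chart on it, and we conclude as in
(1). The set is closed in $\{h\ge f(q)\}$, hence compact.

(3). Below $f(r)$, use the same levels $a_j$ for the sources $p$ and
$r$. In terms of the maps $E_j$, concatenation deletes the constant
last entry $r$ of the first tuple and appends the second tuple. This
is a diffeomorphism onto its image. \qed

%--------------------------------------------------------------------
\section{Orientation}

\begin{proof}[Proof of Theorem \ref{orientation}]
Use the chart (\ref{chart}) with $k=1$. Choose $\xi$ to restrict to
positive coordinates on $\{u=0\}\subset\M(p,r)$, and choose positive
linear coordinates on $V_-=T_r\D(r)$. Write $d\xi$, $du$ and $dv$ for
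the corresponding volume forms, which are signs in dimension zero. By
our convention, $dt\wedge d\xi\wedge du$ orients $\D(p)$ in the
parametrization $\phi_t(\ev y(\xi,u))$. Substituting $t=\tau-\log s$
and $u=sv$, we get
\[
 dt\wedge d\xi\wedge du=s^{\ind(r)-1}\,(-ds)\wedge d\xi\wedge dv
 \qquad(s>0).
\]
Since $-\partial/\partial s$ points outward, the boundary orientation
of $\{s=0\}$ is $d\xi\wedge dv$. This is the product orientation.
\end{proof}

%--------------------------------------------------------------------
\section{CW Structure}

\subsection{The Collar}
Assume $f$ is bounded below. Then $\overline{\D(\sigma)}$ is compact.
By Lemma \ref{time}, the set $B$ is closed and $T$ is continuous as a
map to $[-\infty,+\infty]$.

A vector $V$ at a point of $B$ is \emph{strictly inward} if $Vs_i>0$
for every corner coordinate $s_i$ which vanishes there. This says
that $V$ lies in the interior of the tangent cone, so the condition
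is convex and independent of the chart. Patching the fields
$\sum_i\partial/\partial s_i$ by a partition of unity gives a smooth
vector field $V$ near $B$ which is strictly inward on $B$. Let
$\psi_t$ be its flow.

\begin{lemma}\label{collar}
For every sufficiently small $\epsilon>0$ there are a number $R>0$
and a continuous function $\omega:B\to(0,\epsilon)$ such that
\[
 C:B\times[0,1]\to\{T\ge R\},\qquad
 C(\beta,\lambda)=\psi_{\lambda\omega(\beta)}(\beta),
\]
is a homeomorphism taking $B\times\{1\}$ onto $\{T=R\}$.
\end{lemma}

\begin{proof}
In a small chart at a point $\Gamma_0\in B$, all $Vs_i$ exceed some
$\kappa>0$, and $V\theta$ is bounded. All $s_i$ vanish at $\Gamma_0$.
So (b) gives
\[
 VT=V\theta-\sum_i\frac{Vs_i}{s_i}<0
\]
at the unbroken paths close enough to $\Gamma_0$. Hence $B$ has an
open neighborhood $O$ such that $VT<0$ on $O-B$.

Since $V$ is strictly inward, a trajectory starting on $B$ leaves $B$
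at once and cannot return to it. As $B$ is compact, the map
$(\beta,t)\mapsto\psi_t(\beta)$ is therefore defined and injective on
$B\times[0,\epsilon]$, with values in $O$, when $\epsilon$ is small.
A point close to $\Gamma_0$ flows backward to $B$ within time
$\min_i s_i/\kappa$. So the image of $B\times[0,\epsilon)$ contains
an open neighborhood $O'$ of $B$.

Choose $R>0$ such that $T<R$ on the compact complement of $O'$. Then
every point of $\{T\ge R\}$ has the form $\psi_t(\beta)$ with
$t<\epsilon$. By injectivity, $T(\psi_\epsilon(\beta))<R$ for all
$\beta$. Thus $T(\psi_t(\beta))$ decreases strictly from $+\infty$ to
a value below $R$ as $t$ runs through $[0,\epsilon]$. It equals $R$
at a unique time $\omega(\beta)$, and strict monotonicity makes
$\omega$ continuous. So $C$ is a continuous bijection from a compact
space to a Hausdorff space.
\end{proof}

\subsection{Proof of Theorem \ref{CW}}\label{sub_CW}
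(1). Take $\sigma=p$. If $n=0$, then $\overline{\D(p)}$ is a point.
Otherwise,
\[
 \{T\le R\}=\phi_R\bigl(\{(u,0):|u|\le\delta/2\}\bigr)
\]
is a closed $n$-disk with boundary $\{T=R\}$. By Lemma \ref{collar},
$\overline{\D(p)}$ is the union of this disk and a cylinder on its
boundary, and the free end of the cylinder is $B$. Hence
$(\overline{\D(p)},B)\cong(D^n,S^{n-1})$.

\medskip
(2). By Theorem \ref{palais}, the Hausdorff space $K^a$ is the
disjoint union of finitely many $\D(p)$. The continuous map $\ev$
sends the interior of the disk $\overline{\D(p)}$ homeomorphically
onto $\D(p)$. It sends the boundary into cells $\D(r)$ with
$f(r)<f(p)$ and $\ind(r)<\ind(p)$. For finitely many cells, these are
all the axioms of a CW complex.

\medskip
(3). Now $\Sigma=f^{-1}(a)$ is compact, and we take $\sigma=\Sigma$.
By Theorem \ref{palais}, each point of $M^a$ flows backward either to
$\Sigma$ or to a critical point in $M^a$. Thus
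\begin{equation}\label{split}
 M^a=\D(\Sigma)\sqcup K^a .
\end{equation}

\emph{The mapping cylinder.} Apply Lemma \ref{collar}, with an
$\epsilon$ to be fixed below. Since $\{T=R\}=\phi_R(\Sigma)$, the
equation $C(\beta(x),1)=\phi_R(x)$ defines a homeomorphism
$\beta:\Sigma\to B$. The formula
\[
 H(x,\lambda)=
 \begin{cases}
  \phi_{2\lambda R}(x), & 0\le\lambda\le\frac12,\\
  C(\beta(x),2-2\lambda), & \frac12\le\lambda\le1,
 \end{cases}
\]
then defines a homeomorphism
$H:\Sigma\times[0,1]\to\overline{\D(\Sigma)}$. The map $\ev\circ H$
takes $\Sigma\times[0,1)$ bijectively onto $\D(\Sigma)$, and on
$\Sigma\times\{1\}$ it is $g=\ev\circ\beta:\Sigma\to K^a$. By
(\ref{split}), this map and the inclusion of $K^a$ induce a
continuous bijection from the mapping cylinder of $g$ onto $M^a$. The
mapping cylinder is compact, so the bijection is a homeomorphism.

\emph{The triangulation.} Every compact smooth manifold has a finite
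smooth triangulation \cite[thm.\ 10.6]{munkres}. Each
$\Sigma\cap\A(r)$ has codimension $\ind(r)$ in $\Sigma$. So, by
general position, $\Sigma$ has such a triangulation whose skeleta
satisfy
\begin{equation}\label{general}
 \Sigma^{(i)}\cap\A(r)=\emptyset\qquad\text{whenever }\ind(r)>i .
\end{equation}
In detail, take finitely many vector fields $X_\nu$ which span every
tangent space of $\Sigma$, and let $\chi_\mu$ be the time one map of
$\sum\mu_\nu X_\nu$. On a small ball around $0$, the map
$\mu\mapsto\chi_\mu(x)$ is a submersion for every $x$. By parametric
transversality \cite[ch.\ 2, sec.\ 3]{gp}, almost every member of
such a family makes each open simplex transversal to each
$\Sigma\cap\A(r)$. Move the triangulation by one such $\chi_\mu$.

\emph{The map $g$ is cellular for small $\epsilon$.} Let
$\pi(\Gamma)=\Gamma(a)\in\Sigma$ be the starting point of a path. It
is a flow map applied to the first coordinate of $E_j$, so $\pi$ is
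continuous. Let $F_i\subset B$ be the set of paths with a break of
index greater than $i$. It is closed by (a) of Lemma \ref{time},
hence compact, and it is empty for large $i$. The first break of a
path has the largest index, so (\ref{general}) shows that $F_i$ is
disjoint from the closed set $\pi^{-1}(\Sigma^{(i)})$. Fix $\epsilon$
so small that
\[
 \psi_t(F_i)\cap\pi^{-1}(\Sigma^{(i)})=\emptyset
 \qquad\text{for all $i$ and all }t\in[0,\epsilon].
\]
Let $x\in\Sigma^{(i)}$. The path $\phi_R(x)$ starts at $x$, and it
equals $\psi_t(\beta(x))$ for some $t<\epsilon$. So
$\beta(x)\notin F_i$. In particular, the last break of $\beta(x)$ has
index at most $i$, and $g(x)$ lies in the $i$-skeleton of $K^a$.

\emph{The expansions.} Starting from $K^a$, attach the prisms
$\Delta\times[0,1]$ by $\ev\circ H$, where $\Delta$ runs through the
simplices of $\Sigma$ in order of increasing dimension. Let
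$\dim\Delta=i$. Since $g$ is cellular, the $i$-disk
$(\partial\Delta\times[0,1])\cup(\Delta\times\{1\})$ is mapped into
the $i$-skeleton of the complex already built. The prism adds exactly
two cells, namely $\Delta^\circ\times(0,1)$ and its free face
$\Delta^\circ\times\{0\}$. This is an elementary expansion in the
sense of \cite[sec.\ 4]{cohen}. After the last prism we have $M^a$.
\qed

\subsection{Proof of Theorem \ref{boundary}}
Let $\ind(q)=\ind(p)-1$. A path from $p$ which ends in $\D(q)$ has no
break other than $q$. So $\M(p,q)=\overline{\M(p,q)}$ is compact and
zero dimensional, hence finite, and the preimage of $\D(q)$ in the
sphere $\partial\overline{\D(p)}$ is $\M(p,q)\times\D(q)$. The
attaching map sends each sheet $\{\gamma\}\times\D(q)$
homeomorphically onto $\D(q)$. By Theorem \ref{orientation}, its
local degree on this sheet is the sign of $\gamma$. The coefficient
of $[\D(q)]$ in $\partial[\D(p)]$ is the sum of these local degrees.
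\qed

%--------------------------------------------------------------------
\end{document}
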